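\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{structure}{Structure of the paper}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Sharp growth of constants for maximal Riesz transforms]{Sharp growth of dimension-free $L^p$ constants \\ for maximal Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal Riesz transform of order $n$ is known to be bounded in $L^p(\R^d)$ by a dimension-free multiple of the Riesz transform itself. We find the best constant for every $d$ and $n$, up to a fixed power of $n$ and a factor depending only on $p$. The best dimension-free constant grows exponentially in $n$ if $p \ne 2$, and we identify the rate. For fixed $n \ge 2$ it is comparable with $(p/\log p)^{n/2-1}$ as $p \to \infty$. We also strengthen the scalar and vector-valued maximal inequalities to $r$-variation estimates.
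\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how the best constant in the inequality
\begin{equation}\label{eq:riesz}
 \|R_*^{(P)} f\|_p \le K \|R^{(P)} f\|_p
\end{equation}
depends on the parameters. Here $1<p<\infty$, $f$ is a Schwartz function on $\R^d$, $P$ is a homogeneous harmonic polynomial of degree $n\ge1$, and
\begin{gather*}
 R_s^{(P)} f(x) = \frac{\Gamma(\frac{d+n}{2})}{\pi^{d/2}\Gamma(\frac n2)} \int_{|y|>s} \frac{P(y)}{|y|^{d+n}} f(x-y)\,dy, \\
 R^{(P)} f = \lim_{s\to0^+} R_s^{(P)} f, \qquad R_*^{(P)} f = \sup_{s>0} |R_s^{(P)} f|.
\end{gather*}

In a fixed dimension, \eqref{eq:riesz} is due to Mateu, Orobitg, P\'erez and Verdera \cite{mv,mov,mopv}. Kucharski and Wr\'obel \cite{kw} (for $n=1$, $p=2$), Liu, Melentijevi\'c and Zhu \cite{lmz} (for $n=1$, $p\ge2$), and Kucharski, Wr\'obel and Zienkiewicz \cite{kwz} (in general) showed that $K$ can be chosen independently of $d$. Theorem~1.2 in \cite{kwz} gives
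\begin{equation}\label{eq:kwz}
 K \le C_n (p^*)^{n/2+2}, \qquad p^* = \max\{p,p'\}, \quad p' = \tfrac{p}{p-1},
\end{equation}
with an unspecified $C_n$. Recently Kucharski and Kwa\'snicki \cite{kk} found a shorter proof of the dimension-free bound and extended its $\ell^2$-valued form to $\ell^q$, with unspecified constants $C_{n,p,q}$. See \cite{clsy} for a further approach.

There is an integrable radial function $B$, which depends on $d$ and $n$ but not on $P$, such that
\[
 R_s^{(P)} = T_s R^{(P)}, \qquad T_s f(x) = \int_{\R^d} f(x+sy) B(y)\,dy;
\]
see \cite{kwz,kkw}. Let $T_* f = \sup_{s>0}|T_s f|$; this is the operator $B_*^{(n)}$ of \cite{kk}. Its norm $\|T_*\|_p$ on $L^p(\R^d)$ is exactly the least $K$ for which \eqref{eq:riesz} holds for all $P$ of degree $n$. Indeed, the zero set of $P = \re(x_1+ix_2)^n$ (or $P=x_1$ if $d=1$) is a finite union of hyperplanes. Schwartz functions whose Fourier transforms have compact support disjoint from these hyperplanes are dense in $L^p$, and they are of the form $R^{(P)}f$. Thus the best dimension-free constant in \eqref{eq:riesz} is
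\[
 K_{n,p} = \sup_d \|T_*\|_p .
\]

We also estimate a larger operator. For $r \in (2,\infty)$ let
\[
 \|g\|_{V^r} = \sup_s |g(s)| + \sup_{s_0<s_1<\dots<s_N} \Bigl(\sum_{i=1}^N |g(s_i)-g(s_{i-1})|^r\Bigr)^{1/r}, \qquad V_r f(x) = \|s\mapsto T_s f(x)\|_{V^r},
\]
and let $\|V_r\|_{p,q}$ be the best constant in the Fefferman--Stein inequality
\[
 \Bigl\|\Bigl(\sum_l (V_r f_l)^q\Bigr)^{1/q}\Bigr\|_p \le \|V_r\|_{p,q} \Bigl\|\Bigl(\sum_l |f_l|^q\Bigr)^{1/q}\Bigr\|_p
\]
for finite sequences of Schwartz functions. Finally, put $\eps = |1-\frac2p|$ and
\begin{equation}\label{eq:E}
 E_p(d,n) = \frac12\int_0^\infty \Bigl(\arcsin\frac{\eps d}{\sqrt{d^2+t^2}} - \arctan\frac tn + \arctan\frac{t}{d+n}\Bigr)_+ dt .
\end{equation}

\begin{theorem}\label{thm:main}
Let $p,q\in(1,\infty)$ and $r\in(2,\infty)$. If $q$ lies in the closed interval with endpoints $2$ and $p$, then for all $d$ and $n$,
\begin{equation}\label{eq:main}
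 C_p^{-1} n^{-1} e^{E_p(d,n)} \le \|T_1\|_p \le \|T_*\|_p \le \|V_r\|_{p,q} \le C_{p,q,r}\, n^2 e^{E_p(d,n)} .
\end{equation}
If $q$ is arbitrary and $\lambda > \frac12\max\{p^*,q^*\}$, then for all $d$ and $n$,
\begin{equation}\label{eq:vector}
 \|V_r\|_{p,q} \le C_{p,q,r,\lambda}\, \lambda^{n/2} .
\end{equation}
\end{theorem}

Since $T_*f\le V_rf$, estimate \eqref{eq:vector} contains Theorem~1.1 of \cite{kk}. Our second result describes $K_{n,p}$.

\begin{theorem}\label{thm:K}
\textup{(a)} Let $p\in(1,\infty)$ and $\Lambda(p) = \sup_{\beta>0} E_p(\beta,1)$. For all $n\ge1$,
\[
 C_p^{-1} n^{-1} e^{n\Lambda(p)} \le K_{n,p} \le C_p\, n^2 e^{n\Lambda(p)}, \qquad\text{and}\qquad \Bigl(\frac{pp'}{4}\Bigr)^{1/4} \le e^{\Lambda(p)} \le \Bigl(\frac{p^*}{2}\Bigr)^{1/2}.
\]
In particular, $K_{n,p}$ grows exponentially if $p\ne2$. For $p=2$ we have $K_{n,2} \le C\log(n+1)$.

\textup{(b)} If $n\ge2$ and $p\ge2$, then
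\[
 C_n^{-1}\Bigl(\frac{p}{\log p}\Bigr)^{n/2-1} \le K_{n,p} \le C_n \Bigl(\frac{p}{\log p}\Bigr)^{n/2-1}.
\]

\textup{(c)} If $n\ge1$ and $1<p\le2$, then $K_{n,p} \le C_n (p')^{1+\max\{1,n/2\}}$.
\end{theorem}

Parts (b) and (c) improve \eqref{eq:kwz} at both ends of the range of $p$; for $n=1$ and $p\ge2$ the constant is bounded, by \cite{lmz}. The closest earlier lower bound is that of Kucharski, Kwa\'snicki and Wr\'obel \cite{kkw}, who proved that $\|T_1\|_\infty\to\infty$ as $d\to\infty$ when $n\ge3$, whereas $\|T_1\|_2=1$. For $n=2$ the operators $T_s$ are averages over balls, and dimension-free variation estimates are known \cite{bmsw,hhl}. We do not determine the exact power of $n$ in \eqref{eq:main}, and we do not claim that \eqref{eq:vector}, part (c), or the bound for $K_{n,2}$ is optimal.

The proof expands $T_s$ into imaginary powers of the Laplacian. This is the method that Cowling and Mauceri \cite{cm} applied to spherical means. To make it sharp, we need the $L^p$ norms of these powers with the correct exponential factor when the exponent is comparable with the dimension. This is Theorem~\ref{thm:powers}, which appears to be new.

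\begin{notation}
As in \cite{kk}, $d\ge2$ whenever $n\ge2$. We always write
\[
 a=\tfrac n2, \qquad b=\tfrac d2, \qquad \eps = |1-\tfrac2p| = 1-\tfrac{2}{p^*}.
\]
Positive constants $C$ depend only on their subscripts and vary from place to place. The relation $X\asymp Y$ means that $C^{-1}Y\le X\le CY$. The symbols $\|\cdot\|_p$ and $\|\cdot\|_{p,q}$ stand for the norms of $L^p$ and $L^p(\ell^q)$, and also for the norms of operators on these spaces. When we interpolate maximal or variation estimates, we restrict $s$ to a finite set and apply complex interpolation to a linear operator with values in a fixed normed space.
\end{notation}

\begin{structure}
Section~\ref{sec:powers} lists the facts about the heat semigroup that we use and states Theorem~\ref{thm:powers}. Theorems~\ref{thm:main} and~\ref{thm:K} are proved in Sections~\ref{sec:main} and~\ref{sec:K}, and Theorem~\ref{thm:powers} in Section~\ref{sec:proof:powers}. Two computations with Gaussian functions are postponed to Appendix~\ref{sec:gauss}.
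\end{structure}

\section{Imaginary powers of the Laplacian}\label{sec:powers}

Let $L=-\Delta$. For $\re z>0$ the operator $H_z=e^{-zL}$ is the convolution with $h_z(x) = (4\pi z)^{-b}e^{-|x|^2/(4z)}$. Put $H_*f=\sup_{t>0}|H_tf|$. By Stein's maximal and Littlewood--Paley inequalities (Chapter~IV in \cite{stein}),
\begin{equation}\label{eq:stein}
 \|H_*f\|_p \le p'\|f\|_p, \qquad \Bigl\|\Bigl(\int_0^\infty |tLH_tf|^2\frac{dt}{t}\Bigr)^{1/2}\Bigr\|_p \le C_p\|f\|_p .
\end{equation}
By Plancherel's theorem for the Mellin transform, the inner integral equals $\frac1{2\pi}\int_\R|\Gamma(1+iv)L^{-iv}f|^2dv$. Hence
\begin{equation}\label{eq:g}
 \Bigl\|\Bigl(\int_0^1 |L^{-iv}f|^2dv\Bigr)^{1/2}\Bigr\|_p \le C_p\|f\|_p .
\end{equation}
Propositions~10 and~11 of Carbonaro and Dragi\v{c}evi\'c \cite{cd} state that for $M\in L^\infty(0,\infty)$ and $u\in\R$,
\begin{equation}\label{eq:cd}
 \Bigl\|\int_0^\infty M(t)LH_t\,dt\Bigr\|_p \le Cp^*\|M\|_\infty, \qquad \|L^{iu}\|_p \le Cp^*(1+|u|)^{1/2}e^{|u|\arcsin\eps}.
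\end{equation}
In a fixed dimension $\|L^{iu}\|_p$ grows only polynomially; see \cite{sw}. The following theorem describes the transition between the two regimes. For $\theta\in[0,1]$ let
\[
 c(v) = \frac{b}{\sqrt{b^2+v^2}}, \qquad G_\theta(u) = \int_0^{|u|}\arcsin(\theta c(v))\,dv .
\]

\begin{theorem}\label{thm:powers}
For $d\ge1$, $p\in(1,\infty)$ and $u\in\R$,
\[
 C^{-1}c(u)^{1/2}e^{G_\eps(u)} \le \|L^{iu}\|_p \le C(p^*)^3(1+|u|)\,e^{G_\eps(u)} .
\]
\end{theorem}

We record three elementary facts. By Stirling's formula,
\begin{equation}\label{eq:stirling}
 \frac{|\Gamma(x+iu)|}{\Gamma(x)} \asymp \Bigl(\frac{x}{|x+iu|}\Bigr)^{1/2}\exp\Bigl(-\int_0^{|u|}\arctan\frac vx\,dv\Bigr), \qquad x\ge\tfrac12,\ u\in\R.
\end{equation}
Since $(\log\Gamma)''(z)=\sum_{j\ge0}(z+j)^{-2}$,
\begin{equation}\label{eq:trigamma}
 |(\log\Gamma)''(z)| \le C/|z|, \qquad \re z\ge\tfrac12 .
\end{equation}
Finally, for $x,y\in[0,1]$,
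\begin{equation}\label{eq:arcsin}
 \arcsin x-\arcsin(xy) = \int_y^1\frac{x\,dt}{\sqrt{1-t^2x^2}} \le x\arccos y .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $A_tf(x)$ be the mean of $f$ over the sphere with centre $x$ and radius $t$. In polar coordinates with radius $e^{y/2}$,
\begin{equation}\label{eq:polar}
 T_sf(x) = \int_\R k(y)A_{se^{y/2}}f(x)\,dy,
\end{equation}
where $k\in L^1(\R)$ has the Fourier transform
\[
 F(u) = \int_\R k(y)e^{-iuy}dy = \int_{\R^d}B(x)|x|^{-2iu}dx .
\]
We compute $F$, cut it into pieces, and estimate the corresponding pieces of $T_s$.

\subsection{The Mellin transform of the kernel}

By Propositions~2.1 and~2.2 in \cite{kkw}, $B$ is bounded near the origin, and $T_s=m(s^2L/4)$, where $m(0)=1$ and
\[
 m(\lambda) = \frac{2^b\Gamma(a+b)}{\Gamma(a)}\int_{2\sqrt\lambda}^\infty t^{-b}J_{b+2a-1}(t)\,dt .
\]
The asymptotic expansion of the Bessel function gives $m(\lambda)=O(\lambda^{-1/2})$ at infinity. Let $0<\re z<\frac14$. Integration by parts and Weber's integral (Eq.~10.22.43 in \cite{nist}) yield
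\begin{equation}\label{eq:mellin}
 \int_0^\infty m(\lambda)\lambda^{z-1}d\lambda = \frac1z\,\frac{\Gamma(a+z)\Gamma(a+b)}{\Gamma(a)\Gamma(a+b-z)} .
\end{equation}
By Parseval's identity, $\int B(x)e^{-t|x|^2}dx = \Gamma(b)^{-1}\int_0^\infty m(t\lambda)\lambda^{b-1}e^{-\lambda}d\lambda$. Integrating against $t^{z-1}dt$, we see that $\int B(x)|x|^{-2z}dx$ equals \eqref{eq:mellin} multiplied by $\Gamma(b-z)/(\Gamma(b)\Gamma(z))$. Letting $z\to iu$, we obtain
\begin{equation}\label{eq:F}
 F(u) = \frac{\Gamma(b-iu)}{\Gamma(b)\Gamma(1+iu)}\,\Phi(u), \qquad\text{where}\quad \Phi(u) = \frac{\Gamma(a+iu)\Gamma(a+b)}{\Gamma(a)\Gamma(a+b-iu)} .
\end{equation}

For $\chi\in C_c^\infty(\R)$ define
\[
 \check\chi(y) = \frac1{2\pi}\int_\R\chi(u)e^{iuy}du, \qquad T_s^\chi = \int_\R\check\chi(y)T_{se^{y/2}}\,dy .
\]
Then $T_s^\chi$ is given by \eqref{eq:polar} with $k$ replaced by the Schwartz function $k^\chi=k*\check\chi$, whose Fourier transform is $\chi F$. If $\chi$ vanishes near $0$, then for Schwartz $f$ we also have
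\begin{equation}\label{eq:expansion}
 T_s^\chi f(x) = \frac1{2\pi i}\int_\R\chi(u)\frac{\Phi(u)}{u}\Bigl(\frac s2\Bigr)^{-2iu}L^{-iu}f(x)\,du .
\end{equation}
Indeed, the symbols of both sides agree: evaluate $\int\check\chi(y)e^{\tau y}m(e^y\lambda)dy$ using Fubini's theorem and \eqref{eq:mellin}, and let $\tau\to0^+$.

\subsection{The exponents}

For $v\ge0$ let
\[
 \rho(v) = \frac{v}{|a+iv|}\cdot\frac{|b+iv|}{|a+b+iv|}.
\]
Both factors increase to $1$ and are at least $v/(v+a)$. Hence $\rho$ increases from $0$ to $1$, and $\rho(v)\ge1-n/v$. The formula for the sine of a difference gives
\[
 \arctan\frac va-\arctan\frac v{a+b} = \arcsin(\rho(v)c(v)).
\]
We put
\[
 Q(u) = \int_0^{|u|}\arcsin(\rho(v)c(v))\,dv, \qquad \omega(u) = \int_0^uc(v)\,dv = b\arsinh\frac ub .
\]
On $(0,\infty)$ we have $G_1'(v)=\arctan(b/v)$, and both $G_\theta'$ and $Q'$ lie between $0$ and $\frac\pi2\omega'$. By \eqref{eq:stirling},
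\begin{gather}
 C^{-1}(1+|u|/n)^{-1/2}e^{-Q(u)} \le |\Phi(u)| \le Ce^{-Q(u)}, \label{eq:Phi:size}\\
 |F(u)| \asymp c(u)^{1/2}(1+|u|)^{-1/2}e^{G_1(u)}|\Phi(u)| . \label{eq:F:size}
\end{gather}
As $|u|c(u)\le|\omega(u)|$, it follows that
\begin{equation}\label{eq:F:upper}
 (1+|u|)|F(u)| \le C(1+|\omega(u)|)^{1/2}e^{G_1(u)-Q(u)} .
\end{equation}

\begin{lemma}\label{lem:exp}
Let $\theta\in[0,1)$. The following statements hold for every real $d>0$.

\textup{(a)} $E_p(d,n)$ is the maximum of $G_\eps-Q$, attained at a point $u_*\in[0,n/(1-\eps)]$.

\textup{(b)} For $v\ge C_\theta n$ we have $G_\theta'(v)-Q'(v) \le \theta G_1'(v)-Q'(v) \le -\frac{1-\theta}{2}c(v)$.

\textup{(c)} $G_\theta-Q\le\theta G_1-Q \le -a\log(1-\theta)$.
\end{lemma}

\begin{proof}
The function $G_\eps'-Q'$ has the sign of $\eps-\rho$. This and the substitution $t=2v$ in \eqref{eq:E} give (a). The first inequalities in (b) and (c) follow from the convexity of $\arcsin$ on $[0,1]$. By \eqref{eq:arcsin},
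\[
 \theta G_1'-Q' \le -(1-\theta)c+c\arccos\rho,
\]
and (b) follows from $\rho(v)\ge1-n/v$.

For (c), fix $v>0$ and let $\phi(x)=\arctan(x/v)$. Since $\phi$ is concave and increasing on $[0,\infty)$, we have $\theta\phi(b)+(1-\theta)\phi(\frac a{1-\theta})\le\phi(a+b)$. Thus
\[
 \theta G_1'(v)-Q'(v) = \theta\phi(b)+\phi(a)-\phi(a+b) \le \phi(a)-(1-\theta)\phi(\tfrac{a}{1-\theta}).
\]
The right-hand side is nonnegative. Its integral over $v\in(0,\infty)$ is $-a\log(1-\theta)$, because $\int_0^R\arctan(x/v)dv=x+x\log(R/x)+o(1)$ as $R\to\infty$.
\end{proof}

\subsection{Decomposition of the kernel}

We use two smooth partitions of unity on $\R$, both indexed by $j\in\Z$.

For the \emph{dyadic} partition, fix an even function $\ph_0$ which is nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. For $j\ge1$ let $\ph_j(u)=\ph_{-j}(-u)=\ph_0(2^{-j}u)-\ph_0(2^{1-j}u)$ if $u>0$, and $0$ otherwise. Then $\ph_{\pm j}$ is supported in $\pm[2^{j-1},2^{j+1}]$.

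For the \emph{adapted} partition, fix $\psi\ge0$ supported in $[-1,1]$ whose integer translates sum to $1$, and let $\chi_j(u)=\psi(\omega(u)-j)$. Then $\chi_j$ is supported in $I_j=[u_{j-1},u_{j+1}]$, where $u_j=b\sinh(j/b)$. We have $|I_j|\ge2$, and the oscillations of $G_\theta$ and $Q$ on $I_j$ are at most $\pi$.

A \emph{window} is a function $\chi$ from either partition. Let $I$ be its interval, and let $U=1+\max_I|u|$. Then
\[
 0\le\chi\le1, \qquad |\chi'|\le C/|I|, \qquad 1+|u|\asymp U \quad\text{on } I.
\]
For the adapted partition this follows from $b\ge\frac12$ and $c(b\sinh(t/b))=1/\cosh(t/b)$. We call $\ph_0$, $\chi_0$ and $\chi_{\pm1}$ \emph{central}; for all other windows $|u|\ge1$ on $I$. We denote by $T_*^\chi$ and $V_r^\chi$ the maximal and variation operators of the family $T_s^\chi$.

\begin{lemma}\label{lem:window}
Let $\chi$ be a window, $p,q\in(1,\infty)$ and $r\in(2,\infty)$.

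\textup{(a)} $\|T_*^\chi\|_\infty \le \|k^\chi\|_1 \le C\sqrt n\,\sup_I|F|$. Moreover, $\|k^{\ph_0}\|_1\le C\sqrt{\log(n+1)}$.

\textup{(b)} $\|V_r^\chi\|_{p,q}\le C_{p,q,r}U\|k^\chi\|_1$ and $\|T_*^\chi\|_p\le Cp'U\|k^\chi\|_1$.

\textup{(c)} If $\chi$ is not central, then $\|V_r^\chi\|_{2,2}\le C\sup_I|\Phi|$, and
\begin{equation}\label{eq:pointwise}
 V_r^\chi f(x) \le CU^{-1/2}\sup_I|\Phi|\Bigl(\int_I|L^{-iu}f(x)|^2du\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
(a) In \eqref{eq:F}, pair $\Gamma(a+iu)$ with $\Gamma(1+iu)$, and $\Gamma(b-iu)$ with $\Gamma(a+b-iu)$. By \eqref{eq:trigamma},
\[
 |F'(u)| \le C\log\Bigl(1+\frac{n}{1+|u|}\Bigr)|F(u)| .
\]
Carlson's inequality now gives
\[
 \|k^\chi\|_1^2 \le C\|\chi F\|_2\|(\chi F)'\|_2 \le C\bigl(1+|I|\log(1+n/U)\bigr)\sup_I|F|^2 .
\]
It remains to note that $|I|\le2U$, and that $|F|\le C$ on $[-2,2]$ by \eqref{eq:F:upper}.

(b) We use the method of rotations. If $\sigma$ is the uniform probability measure on the unit sphere, then
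\[
 D_sf(x) := \frac1s\int_0^sA_tf(x)\,dt = \int\frac1{2s}\int_{-s}^sf(x+t\xi)\,dt\,\sigma(d\xi).
\]
For the centred averages on the real line, the maximal operator has norm at most $Cp'$ on $L^p(\R)$. Their maximal and $r$-variation operators are bounded on $L^p(\R;\ell^q)$ for all $p,q\in(1,\infty)$ and $r>2$, by theorems of Fefferman and Stein \cite{fs} and of Ma, Torrea and Xu \cite{mtx}. By Fubini's theorem and Minkowski's inequality, $D_s$ satisfies the same estimates with the same constants.

Since $A_t=D_t+t\partial_tD_t$, integration by parts gives
\[
 T_s^\chi f(x) = \int_\R\bigl(k^\chi(y)-2(k^\chi)'(y)\bigr)D_{se^{y/2}}f(x)\,dy .
\]
The supremum and the $V^r$ norm are invariant under dilations of $s$, and $\|(k^\chi)'\|_1\le U\|k^\chi\|_1$ by Bernstein's inequality. This proves (b).

(c) For real $g\in H^1(\R)$ and $y<y'$,
\[
 |g(y')-g(y)|^2 \le 2\bigl|(g|g|)(y')-(g|g|)(y)\bigr| \le 4\int_y^{y'}|gg'| .
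\]
Consequently $\|g\|_{V^r}^2\le C\|g\|_2\|g'\|_2$, also for complex $g$. We apply this to $g(y)=T^\chi_{2e^{y/2}}f(x)$ and compute both $L^2$ norms from \eqref{eq:expansion} by Plancherel's theorem. This gives \eqref{eq:pointwise}. The bound on $L^2(\ell^2)$ follows, since $L^{-iu}$ is unitary.
\end{proof}

For fixed $d$ and $n$ we have $F(u)=O(1/|u|)$. By (a), for either partition the sum of the functions $k^\chi$ converges absolutely in $L^1(\R)$, necessarily to $k$. Therefore $V_rf\le\sum_\chi V_r^\chi f$ and $T_*f\le\sum_\chi T_*^\chi f$.

\subsection{The Fefferman--Stein bound}

Suppose that $\max\{|1-\frac2p|,|1-\frac2q|\}<\theta<1$. Then there are $p_0,q_0\in(1,\infty)$ such that $\frac1p=\frac\theta{p_0}+\frac{1-\theta}2$ and $\frac1q=\frac\theta{q_0}+\frac{1-\theta}2$. For $|j|\ge2$, Lemma~\ref{lem:window}, \eqref{eq:Phi:size} and \eqref{eq:F:upper} give
\[
 \|V_r^{\chi_j}\|_{p_0,q_0} \le C_{p_0,q_0,r}\sqrt{n(1+|j|)}\,e^{G_1(u_j)-Q(u_j)}, \qquad \|V_r^{\chi_j}\|_{2,2}\le Ce^{-Q(u_j)} .
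\]
By interpolation,
\begin{equation}\label{eq:piece}
 \|V_r^{\chi_j}\|_{p,q} \le C_{p,q,r,\theta}\sqrt{n(1+|j|)}\,e^{\theta G_1(u_j)-Q(u_j)} .
\end{equation}
For $|j|\le1$, parts (a) and (b) of the same lemma give directly
\begin{equation}\label{eq:central}
 \|V_r^{\chi_j}\|_{p,q}\le C_{p,q,r}\sqrt n,
\end{equation}
so \eqref{eq:piece} holds for all $j$.

Let $v_0=C_\theta n$ be the threshold in Lemma~\ref{lem:exp}(b), and let $M_\theta$ be the maximum of $\theta G_1-Q$ on $[0,v_0]$. Since $\omega(u_j)=j$, the exponent in \eqref{eq:piece} is at most $M_\theta-\frac{1-\theta}2(|j|-\omega(v_0))_+$. Summing over $j$, we obtain
\begin{equation}\label{eq:crude}
 \|V_r\|_{p,q} \le C_{p,q,r,\theta}\sqrt n\,(1+\omega(v_0))^{3/2}e^{M_\theta}.
\end{equation}
By Lemma~\ref{lem:exp}(c) and $\omega(v_0)\le v_0$, this is at most $C_{p,q,r,\theta}\,n^2(1-\theta)^{-n/2}$. Choosing $\theta$ so that $\frac12\max\{p^*,q^*\}<(1-\theta)^{-1}<\lambda$, we get \eqref{eq:vector}.

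\subsection{Upper bound in high dimensions}

Let $q$ lie between $2$ and $p$, and let $d\ge6p^*$. By \eqref{eq:g}, the linear map $f\mapsto(L^{-iv}f)_{v\in[u,u+1]}$ has norm at most $C_p\|L^{-iu}\|_p$ from $L^p$ to $L^p(L^2[u,u+1])$. The same bound, with a larger $C_p$, holds for its extension from $L^p(\ell^q)$ to $L^p(\ell^q(L^2[u,u+1]))$. For $q=p$ this is Fubini's theorem, for $q=2$ it follows from the Khintchine--Kahane inequality, and for intermediate $q$ we interpolate.

For $|j|\ge2$ we cover $I_j$ by at most $2|I_j|$ subintervals of length one. Then \eqref{eq:pointwise}, \eqref{eq:Phi:size} and Theorem~\ref{thm:powers} yield
\begin{equation}\label{eq:sharp:piece}
 \|V_r^{\chi_j}\|_{p,q} \le C_p\int_{I_j}|u|^{1/2}e^{G_\eps(u)-Q(u)}du .
\end{equation}
Apply Lemma~\ref{lem:exp}(b) with $\theta=\eps$, enlarging the threshold $v_0=C_pn$ so that $v_0\ge3p^*$. As $vc(v)\ge\min\{v,b\}/\sqrt2$, for $v\ge v_0$ we have $G_\eps'(v)-Q'(v)\le-c(v)/p^*\le-2/v$. Hence
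\[
 e^{G_\eps(u)-Q(u)} \le e^{E_p(d,n)}\min\{1,(v_0/u)^2\}.
\]
Summing \eqref{eq:sharp:piece} and \eqref{eq:central}, we conclude that $\|V_r\|_{p,q}\le C_{p,q,r}\,n^{3/2}e^{E_p(d,n)}$.

\subsection{Upper bound in low dimensions}

Let $q$ lie between $2$ and $p$, and let $d<6p^*$. We use \eqref{eq:crude} with $\theta=\eps+1/(3p^*)$, so that $(\theta-\eps)b\le1$. Since $x\le\arcsin x\le x+x^3$ on $[0,1]$ and $\int_0^\infty c^3=b$, we have
\[
 \theta G_1(u)-G_\eps(u) \le (\theta-\eps)\omega(u)+b, \qquad u\ge0 .
\]
Furthermore, $\omega(v_0)\le b\log(1+4v_0)$. Thus $M_\theta\le E_p(d,n)+\log(1+4v_0)+b$, and
\[
 \|V_r\|_{p,q}\le C_{p,q,r}\bigl(n\log(n+1)\bigr)^{3/2}e^{E_p(d,n)}.
\]
The upper bound in \eqref{eq:main} is now proved for all $d$.

\subsection{Lower bound}

If $p=2$, then $E_p(d,n)=0$ and $\|T_1\|_2\ge m(0)=1$. For $p\ne2$ we claim that
\begin{equation}\label{eq:lower}
 \|T_1\|_p \ge C^{-1}u^{-1/2}c(u)^{1/2}|\Phi(u)|\,e^{G_\eps(u)}, \qquad u\ge1 .
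\end{equation}
This implies the first inequality in \eqref{eq:main}. Indeed, take $u=\max\{u_*,1\}\le C_pn$, with $u_*$ from Lemma~\ref{lem:exp}(a). Then $G_\eps(u)-Q(u)\ge E_p(d,n)-\frac\pi2$ and $c(u)\ge1/(3u)$, and it suffices to use \eqref{eq:Phi:size}.

By duality, we may assume in the proof of \eqref{eq:lower} that $p<2$. Let $w$, $w'$ and $W=w+w'$ be given by Lemma~\ref{lem:test}, and put
\[
 \Theta(v) = \frac{\Phi(v)}{v}\int_{\R^d}(L^{-iv}h_w)h_{w'}\,dx = \frac{\Phi(v)}{v}\,\frac{\Gamma(b-iv)}{(4\pi)^b\Gamma(b)}\,W^{-b+iv}.
\]
By \eqref{eq:trigamma}, there is an absolute constant $C_0\ge4$ such that $|(\log\Theta)''|\le C_0/u$ on $[\frac u2,\frac{3u}2]$. Let $\ell=\sqrt{u/C_0}\le u/2$, and write $(\log\Theta)'(u)=\mu+i\nu$ with $\mu,\nu\in\R$. For $|t|\le\ell$,
\[
 \Theta(u+t) = \Theta(u)e^{(\mu+i\nu)t+R(t)}, \qquad |R(t)|\le\tfrac12,
\]
and so $\re e^{R(t)}\ge\frac12$. Choose $\chi(u+t)=\ph_0(2t/\ell)e^{-i\nu t}$. Since $\ph_0$ is even and nonnegative,
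\[
 \Bigl|\int_\R\chi(v)\Theta(v)\,dv\Bigr| \ge \frac{|\Theta(u)|}{2}\int_\R\ph_0(2t/\ell)\cosh(\mu t)\,dt \ge \frac\ell2|\Theta(u)| .
\]
On the other hand, $\|\check\chi\|_1=\|\check\ph_0\|_1$, and $\|T_s\|_p$ does not depend on $s$. Hence, by \eqref{eq:expansion},
\[
 \Bigl|\int_\R\chi(v)\Theta(v)\,dv\Bigr| = 2\pi\Bigl|\int_{\R^d}(T_2^\chi h_w)h_{w'}\,dx\Bigr| \le C\|T_1\|_p\|h_w\|_p\|h_{w'}\|_{p'} .
\]
These two estimates and \eqref{eq:test} give \eqref{eq:lower}. The two middle inequalities in \eqref{eq:main} are obvious, so Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem~\ref{thm:K}}\label{sec:K}

\subsection{Large order}

Since $E_p(d,n)=nE_p(d/n,1)$, the upper bound for $K_{n,p}$ in (a) follows from \eqref{eq:main}. For the lower bound, start with the real number $d=\beta n$ and the corresponding point $u_*\le C_pn$. Replace $d$ by the integer $\lceil d\rceil+1$. Then $G_\eps(u_*)$ does not decrease, while $Q(u_*)$ increases by at most $C_p$, because
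\[
 \partial_bQ(u)=\tfrac12\log\bigl(1+u^2/(a+b)^2\bigr).
\]
Thus $E_p(\lceil\beta n\rceil+1,n)\ge nE_p(\beta,1)-C_p$, and we apply \eqref{eq:main} again.

Lemma~\ref{lem:exp}(c) gives $\Lambda(p)\le\frac12\log(p^*/2)$. Letting $\beta\to\infty$ and using Fatou's lemma, we get
\[
 \Lambda(p) \ge \frac12\int_0^\infty(\arcsin\eps-\arctan t)_+dt = \frac14\log\frac1{1-\eps^2} = \frac14\log\frac{pp'}4 .
\]

Finally, $Q'(v)\ge\frac12c(v)\ge1/(6v)$ for $v\ge2n$. By \eqref{eq:Phi:size} and Lemma~\ref{lem:window} for the dyadic partition,
\[
 \|T_*\|_2 \le C\sqrt{\log(n+1)}+C\sum_{j\ge1}\min\{1,(2^{-j}n)^{1/6}\} \le C\log(n+1).
\]
This proves (a).

\subsection{Large exponents}

From now on $n$ is fixed. Recall that $|\Gamma(z+h)/\Gamma(z)|$ is comparable with $|z|^h$, with constants depending on $h\in\R$, when $z$ and $z+h$ have real parts at least $\frac12$. By \eqref{eq:F},
\begin{equation}\label{eq:F:fixed}
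 C_n^{-1}(1+|u|)^{a-1}c(u)^a \le |F(u)| \le C_n(1+|u|)^{a-1}c(u)^a .
\end{equation}
Differentiating $G_\theta$ with respect to $\theta$, we also find that
\begin{equation}\label{eq:gap}
 G_1(u)-G_\eps(u) = b\int_\eps^1\arsinh\frac{u}{b\sqrt{1-\theta^2}}\,d\theta, \qquad u\ge0.
\end{equation}

Part (b) for $p=2$ follows from (a). For $n=2$ the operators $T_s$ are averages over balls, and $1\le K_{2,p}\le C$ by interpolation between $L^2$ and $L^\infty$. We therefore assume that $p>2$ and $a>1$.

For the lower bound, take $u=b=\lceil p/\log p\rceil$. As $1-\eps=2/p$, \eqref{eq:gap} gives $G_1(b)-G_\eps(b)\le Cb\,p^{-1}\log p\le C$. By \eqref{eq:lower}, \eqref{eq:F:size} and \eqref{eq:F:fixed},
\[
 \|T_1\|_p \ge C^{-1}|F(b)|e^{G_\eps(b)-G_1(b)} \ge C_n^{-1}(p/\log p)^{a-1}.
\]

For the upper bound, put $N=n+7$. We first show that
\begin{equation}\label{eq:far}
 \|T_*\|_p \le C_np^{3(a-1)/4} \qquad\text{if } b\ge Np .
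\end{equation}
Choose an integer $J$ with $p^{3/4}\le2^J<2p^{3/4}$. By Lemma~\ref{lem:window} and \eqref{eq:F:fixed}, the norm of $T_*^{\ph_j}$ is at most $C_n2^{|j|(a-1)}$ on $L^\infty$ and at most $C_n$ on $L^2$. Hence the windows with $|j|\le J$ contribute at most $C_np^{3(a-1)/4}$ to $\|T_*\|_p$.

By \eqref{eq:F:size} and \eqref{eq:F:fixed}, $|\Phi(u)|\le C_nu^{a-1/2}e^{-G_1(u)}$ for $u\ge1$. Thus \eqref{eq:expansion} and Theorem~\ref{thm:powers} give
\begin{equation}\label{eq:tail}
 \sum_{|j|>J}\|T_*^{\ph_j}\|_p \le C_np^3\int_{p^{3/4}}^\infty u^{a-1/2}e^{G_\eps(u)-G_1(u)}du .
\end{equation}
In \eqref{eq:gap} we have $1-\theta^2\le4/p$. Since $b\log(1+x/b)$ increases with $b$, for $u\ge p^{3/4}$ we obtain
\[
 G_1(u)-G_\eps(u) \ge \frac{2b}p\log\Bigl(1+\frac{u\sqrt p}{2b}\Bigr) \ge 2N\log\Bigl(1+\frac u{2N\sqrt p}\Bigr) \ge 2N\log\frac{u^{1/3}}{2N}.
\]
Also $p^3\le u^4$ in this range. So \eqref{eq:tail} is at most $C_n\int_1^\infty u^{a+7/2-2N/3}du\le C_n$, and \eqref{eq:far} follows. This settles the case $b\ge Np$.

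In any dimension, Lemma~\ref{lem:window}(a) and \eqref{eq:F:fixed} imply that
\begin{equation}\label{eq:infty}
 \|T_*\|_\infty \le C_n\sum_{j\ge0}2^{j(a-1)}c(2^j)^a \le C_nb^{a-1}.
\end{equation}
If $b\le2N$, interpolation with $L^2$ gives $\|T_*\|_p\le C_n$. If $2N<b<Np$, we interpolate between \eqref{eq:infty} and \eqref{eq:far} with the exponent $p_0=b/N\in(2,p)$:
\[
 \|T_*\|_p \le C_n\bigl(p_0^{\,1-p_0/(4p)}\bigr)^{a-1}.
\]
If $p_0\le\sqrt p$, the expression in brackets is at most $\sqrt p$. Otherwise it is at most $p_0\exp(-p_0\log p/(8p))\le8p/\log p$. This proves (b).

\subsection{Exponents close to one}

Let $1<p\le2$, $j\ge1$ and $\mu_j=\min\{2^j,b\}\asymp2^jc(2^j)$. Define $p_0$ by $p_0'=2p'$. Lemma~\ref{lem:window}, \eqref{eq:F:size}, \eqref{eq:F:fixed} and the inequality $G_1\ge\omega$ give
\[
 \|T_*^{\ph_{\pm j}}\|_{p_0}\le C_np'\mu_j^a, \qquad \|T_*^{\ph_{\pm j}}\|_2\le C_n\mu_j^ae^{-\omega(2^{j-1})}.
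\]
When we interpolate to reach $L^p$, the second bound has weight $1/(p'-1)\ge1/p'$. Hence
\[
 \|T_*^{\ph_{\pm j}}\|_p\le C_np'\mu_j^ae^{-\omega(2^{j-1})/p'}.
\]
The intervals $[\omega(2^{j-2}),\omega(2^{j-1})]$ do not overlap, and both the length and the left endpoint of the $j$th one are at least $\mu_j/C$. Let $\alpha=\max\{a,1\}$. Since $\mu_j\ge\frac12$, and $\ph_0$ contributes at most $C_np'$, we conclude that
\[
 \|T_*\|_p \le C_np'\Bigl(1+\int_0^\infty t^{\alpha-1}e^{-t/p'}dt\Bigr) \le C_n(p')^{1+\alpha}.
\]
This proves (c).

\section{Proof of Theorem~\ref{thm:powers}}\label{sec:proof:powers}

The case $p=2$ and the case $u=0$ are trivial. The norm $\|L^{iu}\|_p$ does not change when $u$ is replaced by $-u$, or $p$ by $p'$. The lower bound therefore follows from Lemma~\ref{lem:test}, and in the upper bound we may assume that $p>2$ and $u>0$.

\subsection{A square function estimate}

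The norm of a single operator $H_z$ is known, and we must control all dilations of $z$ simultaneously. In a fixed dimension, results of this kind with a logarithmic loss are due to Carbery \cite{carbery} and Seeger \cite{seeger}. To keep track of $d$, we imitate the Burkholder--Rosenthal martingale inequality. We begin with Aronson's weighted energy estimate \cite{aronson}, in complex time.

\begin{lemma}\label{lem:energy}
If $\re z>0$, $t>0$, $\tau\ge|z|^2/(2\re z)$ and $f$ is a Schwartz function, then
\[
 H_t(|H_zf|^2) \le (1+\tau/t)^bH_{t+\tau}(|f|^2).
\]
\end{lemma}

\begin{proof}
Fix $x$. For $s\in[0,1]$ let $g=H_{sz}f$ and $\xi(y)=-|x-y|^2/(4t+4(1-s)\tau)$. Then $\partial_s\xi=-\tau|\nabla\xi|^2$, and integration by parts gives
\[
 \frac d{ds}\int|g|^2e^\xi \le \int\bigl(-\tau|g|^2|\nabla\xi|^2+2|z||g||\nabla\xi||\nabla g|-2\re z\,|\nabla g|^2\bigr)e^\xi \le 0 .
\]
It remains to compare the integrals at $s=0$ and $s=1$.
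\end{proof}

\begin{lemma}\label{lem:square}
Let $p>2$, $0<\kappa\le\frac12$, $|z|\le2$, $\re z\ge\kappa$, and $t_j=2^jt$ with $t>0$. For Schwartz functions $f_j$, $j\in\Z$,
\[
 \|(H_{t_j(z+\kappa)}f_j)\|_{p,2} \le Cp\sqrt{\log(d/\kappa)}\;\|H_z\|_p\,\|(f_j)\|_{p,2}.
\]
\end{lemma}

\begin{proof}
Let $s=(p/2)'$, and take $w\ge0$ with $\|w\|_s=1$. Put $g_j=H_{t_jz}f_j$ and $w_j=\sup_{y\ge\kappa t_j}H_yw$. Let $N$ be the least integer with $2^N\ge d/\kappa^2$. By Jensen's inequality and the symmetry of $H_{\kappa t_j}$,
\[
 \sum_j\int|H_{\kappa t_j}g_j|^2w \le \sum_j\int|g_j|^2w_{j+N}+\sum_j\int|g_j|^2(w_j-w_{j+N}) = X+Y.
\]

To estimate $X$, note that $w_{j+N}\le H_{\kappa t_{j+N}}H_*w$. We apply Lemma~\ref{lem:energy} with complex time $t_jz$, real time $\kappa t_{j+N}$, and $\tau=2t_j/\kappa$. As $b\tau\le\kappa t_{j+N}$, the factor in that lemma is at most $e$. By \eqref{eq:stein},
\[
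 X \le e\sum_j\int|f_j|^2H_*H_*w \le e(p/2)^2\|(f_j)\|_{p,2}^2 .
\]

The sequence $w_j$ is nonincreasing and bounded by $H_*w$. By telescoping, $\sum_j(w_j-w_{j+N})^s\le N(H_*w)^s$. Since $\|H_{t_jz}\|_p=\|H_z\|_p$, H\"older's inequality gives
\[
 Y \le \Bigl(\sum_j\|g_j\|_p^p\Bigr)^{2/p}N\|H_*w\|_s \le \frac{Np}{2}\|H_z\|_p^2\|(f_j)\|_{p,2}^2 .
\]
Finally, $\|H_z\|_p\ge1$ and $N\le C\log(d/\kappa)$. Taking the supremum over $w$ completes the proof.
\end{proof}

\subsection{The upper bound}

If $u^2\le d$, then by \eqref{eq:arcsin},
\[
 u\arcsin\eps-G_\eps(u) \le \int_0^u\arccos c(v)\,dv = \int_0^u\arctan\frac vb\,dv \le 1,
\]
and the desired estimate follows from \eqref{eq:cd}.

Suppose that $u^2>d$, so that $u>1$. As in \cite{cd}, we write $L^{iu}$ as an integral along a complex ray. Here, however, the ray lies outside the sector in which $H_z$ is contractive. Let
\[
 \gamma=\arcsin(\eps c(u)), \qquad z=e^{-i(\pi/2-\gamma)}, \qquad \kappa=\frac1{36u}, \qquad S_t=H_t-H_{2t}=\int_t^{2t}LH_s\,ds .
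\]
The first estimate in \eqref{eq:cd} and Khintchine's inequality show that
\begin{equation}\label{eq:lp}
 \|(S_{2^jt}f)\|_{p,2}\le Cp\|f\|_p, \qquad \|(S_{2^jt}g)\|_{p',2}\le Cp\|g\|_{p'}, \qquad t>0 .
\end{equation}
Comparing the symbols, we find that, weakly on $L^2$,
\begin{equation}\label{eq:ray}
 \int_0^\infty t^{-iu}S_{\kappa t}H_{t(z+2\kappa)}S_{\kappa t}\frac{dt}t = ZL^{iu},
\end{equation}
where
\[
 Z=\Gamma(2-iu)\int_\kappa^{2\kappa}\!\int_\kappa^{2\kappa}(z+2\kappa+s+s')^{iu-2}ds\,ds'.
\]
For $x\ge0$ we have $|z+x|\ge1$, and hence $|\log(z+x)-\log z|\le x$. The last integrand is therefore $z^{iu-2}e^R$ with $|R|\le3u\cdot6\kappa=\frac12$. Thus $\re e^R\ge\frac12$, and
\[
 |Z| \ge \tfrac12\kappa^2|\Gamma(2-iu)|e^{u(\pi/2-\gamma)} \ge C^{-1}u^{-1/2}e^{-\gamma u}.
\]

We test \eqref{eq:ray} on Schwartz functions $f$ and $g$, and split the integral dyadically. With $t_j=2^jt$,
\[
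 \Bigl|\int(L^{iu}f)g\Bigr| \le Cu^{1/2}e^{\gamma u}\int_1^2\|(H_{t_j(z+2\kappa)}S_{\kappa t_j}f)\|_{p,2}\,\|(S_{\kappa t_j}g)\|_{p',2}\,\frac{dt}t .
\]
Now we apply Lemma~\ref{lem:square} with $z+\kappa$ in place of $z$, and then \eqref{eq:lp}. Since $d/\kappa\le36u^3$ and $\|H_{z+\kappa}\|_p\le\|H_z\|_p$, we obtain
\[
 \|L^{iu}\|_p \le Cp^3\sqrt{u\log(2u)}\;e^{\gamma u}\|H_z\|_p .
\]
By Lemma~\ref{lem:heat} and duality, $e^{\gamma u}\|H_z\|_p\le e^{G_\eps(u)}$. Theorem~\ref{thm:powers} follows.

\appendix
\section{Computations with Gaussian functions}\label{sec:gauss}

Throughout this section $1<p<2$ and $u>0$. Thus $\frac1p=\frac{1+\eps}2$ and $\frac1{p'}=\frac{1-\eps}2$. Write $c=c(u)$, $\gamma=\arcsin(\eps c)$ and $\delta=\sqrt{1-\eps^2}$, and define $\eta,\zeta>0$ by
\[
 u=b\delta\sinh\eta, \qquad \tanh\zeta=\eps\tanh\eta .
\]
Since $c^{-2}=\cosh^2\eta-\eps^2\sinh^2\eta=\eps^2+\delta^2\cosh^2\eta$, we have
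\begin{equation}\label{eq:param}
 \cosh\zeta=c\cosh\eta, \qquad \sinh\zeta=\eps c\sinh\eta, \qquad \cos\gamma=\delta\cosh\zeta .
\end{equation}
Furthermore,
\begin{equation}\label{eq:legendre}
 G_\eps(u)-\gamma u = b(\eps\eta-\zeta).
\end{equation}
Indeed, $d\gamma/d\eta=-\eps c^2u/b$ and $d\zeta/d\eta=\eps c^2$, so both sides have derivative $\eps c^2u^2/b$ with respect to $\eta$, and both vanish at $\eta=0$. Finally, a Gaussian integral gives
\begin{equation}\label{eq:gauss:norm}
 \|h_w\|_s = (4\pi)^{-b/s'}\bigl(|w|^{2/s-1}(s\re w)^{-1/s}\bigr)^b, \qquad \re w>0,\ 1<s<\infty .
\end{equation}

The norm of $H_z$ was computed in Theorem~6.2 of \cite{cd2}. We rederive the bound in the form that we need.

\begin{lemma}[see Theorem~6.2 in \cite{cd2}]\label{lem:heat}
If $|\arg z|=\frac\pi2-\gamma$, then $\|H_z\|_p\le e^{G_\eps(u)-\gamma u}$.
\end{lemma}

\begin{proof}
By Lieb's theorem (Theorem~4.1 in \cite{lieb}), the norm on $L^p(\R)$ of an operator with a centred complex Gaussian kernel, possibly degenerate, can be computed by testing on centred complex Gaussian functions. On $\R^d$ the operator $H_z$ is the composition of $d$ one-dimensional operators of this kind. Since $H_zh_w=h_{w+z}$, \eqref{eq:gauss:norm} gives
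\[
 \|H_z\|_p \le \sup_{\re w>0}\Bigl(\frac{N(w+z)}{N(w)}\Bigr)^b, \qquad N(w)=|w|^\eps(\re w)^{-(1+\eps)/2}.
\]
By scaling and conjugation we may take $z=\sin\gamma+i\cos\gamma$. The points $w$ and $w+z$ lie on a ray $\{tz-iy:t>0\}$ with $y\in\R$, and $|tz-iy|^2=t^2-2ty\cos\gamma+y^2$. If $y\le0$, then $N$ decreases along this ray. If $y>0$ and $t=ye^\xi$, then
\[
 2\log N(tz-iy) = \eps\log(\cosh\xi-\cos\gamma)-\xi+\text{const}.
\]
This function increases exactly where $\cosh\xi-\eps\sinh\xi<\cos\gamma$. By \eqref{eq:param}, this is the interval $|\xi-\xi_0|<\zeta$, where $\tanh\xi_0=\eps$. At its endpoints $\cosh\xi-\cos\gamma=\eps\sinh\xi$, so the total increase is
\[
 \eps\log\frac{\sinh(\xi_0+\zeta)}{\sinh(\xi_0-\zeta)}-2\zeta = \eps\log\frac{\eps+\tanh\zeta}{\eps-\tanh\zeta}-2\zeta = 2(\eps\eta-\zeta).
\]
The lemma now follows from \eqref{eq:legendre}.
\end{proof}

\begin{lemma}\label{lem:test}
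If $\re w,\re w'>0$, $W=w+w'$ and $v\in\R$, then
\[
 \int_{\R^d}(L^{-iv}h_w)h_{w'}\,dx = \frac{\Gamma(b-iv)}{(4\pi)^b\Gamma(b)}\,W^{-b+iv}.
\]
One can choose $w$ and $w'$ so that
\begin{equation}\label{eq:test}
 \Bigl|\int_{\R^d}(L^{-iu}h_w)h_{w'}\,dx\Bigr| \ge C^{-1}c(u)^{1/2}e^{G_\eps(u)}\|h_w\|_p\|h_{w'}\|_{p'} .
\end{equation}
\end{lemma}

\begin{proof}
The first integral equals $(2\pi)^{-d}\int|\xi|^{-2iv}e^{-W|\xi|^2}d\xi$, which is evaluated in polar coordinates. Choose
\[
 w=\tfrac12e^{-i\gamma}(1-\eps+i\delta e^{-\eta}), \qquad w'=\tfrac12e^{-i\gamma}(1+\eps-i\delta e^{\eta}).
\]
By \eqref{eq:param},
\[
 \re w=\re w'=\tfrac12\delta c(\cosh\eta-\eps\sinh\eta)=\tfrac12\delta e^{-\zeta}>0, \qquad w'=-i\sqrt{p'/p}\;e^\eta w .
\]
Since $(p/p')^{\eps/2}p^{-1/p}(p')^{-1/p'}=(pp')^{-1/2}=\delta/2$, formulae \eqref{eq:gauss:norm} and \eqref{eq:legendre} give
\[
 (4\pi)^b\|h_w\|_p\|h_{w'}\|_{p'} = e^{-b(\eps\eta-\zeta)} = e^{\gamma u-G_\eps(u)}.
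\]
Next, $W=e^{-i\gamma}(1-iu/b)$. Using \eqref{eq:stirling} for the second relation, we have
\[
 |W^{-b+iu}| = c^be^{\gamma u+u\arctan(u/b)}, \qquad \frac{|\Gamma(b-iu)|}{\Gamma(b)} \asymp c^{1/2-b}e^{-u\arctan(u/b)}.
\]
The product of these two quantities is comparable with $c^{1/2}e^{\gamma u}$, and \eqref{eq:test} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aronson} D.~G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967), 890--896.

\bibitem{bmsw} J. Bourgain, M. Mirek, E.~M. Stein, B. Wr\'obel, \emph{On dimension-free variational inequalities for averaging operators in $\R^d$}, Geom. Funct. Anal. 28 (2018), 58--99.

\bibitem{clsy} M. Cao, H. Liu, Z. Si, H. Yan, \emph{Dimension-free bounds for maximal operators associated to log kernel and applications}, arXiv:2610.32641.

\bibitem{carbery} A. Carbery, \emph{Variants of the Calder\'on--Zygmund theory for $L^p$-spaces}, Rev. Mat. Iberoam. 2 (1986), 381--396.

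\bibitem{cd} A. Carbonaro, O. Dragi\v{c}evi\'c, \emph{Functional calculus for generators of symmetric contraction semigroups}, Duke Math. J. 166 (2017), 937--974; arXiv:1308.1338.

\bibitem{cd2} A. Carbonaro, O. Dragi\v{c}evi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. 22 (2020), 3175--3221; arXiv:1611.00653.

\bibitem{cm} M. Cowling, G. Mauceri, \emph{On maximal functions}, Rend. Sem. Mat. Fis. Milano 49 (1979), 79--87.

\bibitem{fs} C. Fefferman, E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{hhl} D. He, G. Hong, W. Liu, \emph{Dimension-free estimates for the vector-valued variational operators}, arXiv:1807.10145.

\bibitem{kk} M. Kucharski, M. Kwa\'snicki, \emph{Shorter proof of dimension-free $L^p$ estimates for maximal Riesz transforms}, arXiv:2609.11537.

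\bibitem{kkw} M. Kucharski, M. Kwa\'snicki, B. Wr\'obel, \emph{On the dimension-free control of higher order truncated Riesz transforms by higher order Riesz transforms}, arXiv:2507.17510.

\bibitem{kw} M. Kucharski, B. Wr\'obel, \emph{A dimension-free estimate on $L^2$ for the maximal Riesz transform in terms of the Riesz transform}, arXiv:2105.10519.

\bibitem{kwz} M. Kucharski, B. Wr\'obel, J. Zienkiewicz, \emph{Dimension-free $L^p$ estimates for higher order maximal Riesz transforms in terms of the Riesz transforms}, arXiv:2305.09279.

\bibitem{lieb} E.~H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. 102 (1990), 179--208.

\bibitem{lmz} J. Liu, P. Melentijevi\'c, J.-F. Zhu, \emph{$L^p$ norm of truncated Riesz transform and an improved dimension-free $L^p$ estimate for maximal Riesz transform}, arXiv:2306.07406.

\bibitem{mtx} T. Ma, J.~L. Torrea, Q. Xu, \emph{Weighted variation inequalities for differential operators and singular integrals}, J. Funct. Anal. 268 (2015), 376--416.

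\bibitem{mopv} J. Mateu, J. Orobitg, C. P\'erez, J. Verdera, \emph{New estimates for the maximal singular integral}, Int. Math. Res. Not. (2010), 3658--3722.

\bibitem{mov} J. Mateu, J. Orobitg, J. Verdera, \emph{Estimates for the maximal singular integral in terms of the singular integral: the case of even kernels}, Ann. of Math. 174 (2011), 1429--1483.

\bibitem{mv} J. Mateu, J. Verdera, \emph{$L^p$ and weak $L^1$ estimates for the maximal Riesz transform and the maximal Beurling transform}, Math. Res. Lett. 13 (2006), 957--966.

\bibitem{nist} \emph{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov.

\bibitem{seeger} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. 308 (1988), 259--272.

\bibitem{sw} A. Sikora, J. Wright, \emph{Imaginary powers of Laplace operators}, Proc. Amer. Math. Soc. 129 (2001), 1745--1754.

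\bibitem{stein} E.~M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Ann. of Math. Stud. 63, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
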